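\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\ot}{\otimes}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\cO}{{\cal O}}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Quantum Galois theory for arbitrary automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Dong and Mason \cite{DM1} proposed that a simple vertex operator algebra
(VOA) $V$ with a finite automorphism group $G$ behaves like a Galois
extension of $V^G$. Hanaki, Miyamoto and Tambara \cite{HMT} confirmed this:
$H\mapsto V^H$ is a bijection from the subgroups of $G$ onto the sub VOAs
containing $V^G$. In this paper we extend their theorem to the full
automorphism group of a self-dual VOA, with no condition on that group,
and show that self-duality cannot be omitted. For background see \cite{B},
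\cite{FLM} on vertex algebras and \cite{W} on affine group schemes.

In what follows $k$ is a field of any characteristic and $V$ is a vertex
algebra over $k$. We write $Y(u,z)=\sum u_mz^{-m-1}$,
$D^{(i)}u=u_{-i-1}\1$, $D=D^{(1)}$ and $e^{zD}=\sum z^iD^{(i)}$. An ideal
is a subspace stable under all $u_m$ and $D^{(i)}$. We always assume that
$V$ is {\it central simple}: it is simple, and only scalars commute with
all these operators. By Schur's lemma this holds for every simple complex
vertex algebra of countable dimension, and so for every simple VOA over $\C$.

Dong, Ren and Yang \cite{DRY} extended the theorem of \cite{HMT} to simple
complex vertex algebras of countable dimension. For infinite groups, Dong,
Li and Mason \cite{DLM} treated compact abelian Lie groups, and Dong and
Mason \cite{DM2} matched the closed subgroups of a compact Lie group with
the simple, orthogonally complemented intermediate subalgebras. Recently
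Carpi, Gaudio and Giorgetti \cite[Corollary 4.13]{CGG} used vertex tensor
categories to match the reductive subgroups of a complex reductive group
with the simple intermediate subalgebras. In all of these results $G$ acts
completely reducibly, and $V$ is a direct sum of simple $V^G$-modules.
But $\Aut(V)$ need not be reductive, as the simple affine VOA of
$sl_2\ot\C[t]/(t^2)$ with a nondegenerate invariant form shows.

For general groups both sides of the correspondence must be restricted.
In the lattice VOA of type $A_1$, a Borel subgroup of $PSL_2(\C)$ has the
same invariants as $PSL_2(\C)$, and the vectors of nonnegative charge span
a subalgebra which is not of the form $V^H$. For a subalgebra $W$ of $V$, put
$$\overline W=\{v\in V: Y(v,z)w\in W((z))\mbox{ for some }0\neq w\in W\},$$
and call $W$ {\it saturated} if $\overline W=W$. This is an analogue of the
completeness conditions in the Galois theory of prime rings \cite{K}.
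We will see that fixed-point subalgebras and simple subalgebras are
saturated. A closed subgroup $H$ of an affine group scheme $G$ is
{\it observable} if it is the pointwise stabilizer of a set of vectors in a
rational $G$-module. For complex algebraic groups this means that $G/H$ is
quasi-affine \cite{BHM}.

\bigskip
\noindent
{\bf Problem} \
Let $G$ be any group of automorphisms of $V$. Is every saturated subalgebra
containing $V^G$, and in particular every simple one, a fixed-point subalgebra?
\bigskip

Suppose that $V$ is a self-dual VOA of CFT type over $\C$. Its invariant
bilinear form, normalized by $(\1,\1)=1$, is preserved by $\Aut(V)$.
Let $\{u^i\}$ and $\{\tilde u^i\}$ be dual bases of $V_n$. The vectors
$\sum_i(u^i)_m\tilde u^i$, for $n\geq0$ and $m\in\Z$, are the
{\it Casimir vectors}. We give $\Aut(V)\subseteq\prod_nGL(V_n)$ the Zariski
topology, and call a closed subgroup reductive if its rational modules are
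completely reducible. Our main result answers the problem for all $G$ at
once, since $V^G\supseteq V^{\Aut(V)}$.

\begin{thm}
Let $V$ be a simple self-dual VOA of CFT type over $\C$, and let $G=\Aut(V)$.\\
(i) A subalgebra $W$ equals $V^H$ for some $H\leq G$ if and only if $W$ is
saturated and contains the Casimir vectors.\\
(ii) The map $H\mapsto V^H$ is a bijection from the observable subgroups of
$G$ onto the saturated subalgebras containing $V^G$.\\
(iii) It restricts to a bijection from the reductive closed subgroups of $G$
onto the simple subalgebras containing $V^G$.
\end{thm}

\noindent
{\bf Corollary} \ {\it If $V$ is a simple unitary VOA, then $\Aut(V)$ is
reductive and $V^{\Aut(V)}$ is generated by the Casimir vectors.}
\bigskip

The subalgebra generated by the Casimir vectors is the partition function
subalgebra $PV$ of Carpi and Codogni \cite{CC}. They proved
$PV=V^{\Aut(V)}$ in various examples and conjectured it for the moonshine
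VOA. The corollary proves that conjecture.

Theorem 1 follows from a result which needs no grading and holds over any
field. Let $\Gal(V/W)$ be the functor which assigns to a commutative
$k$-algebra $\Lambda$ the group of $\Lambda$-linear automorphisms of the
vertex algebra $V\ot\Lambda$ fixing $W$ pointwise.

\begin{thm}
Let an affine group scheme $G$ over $k$ act faithfully and rationally on $V$
by automorphisms. Assume:
\begin{quote}
{\rm (S)} if a character $\chi$ of $G$ is afforded by a line in $V$, then so
is $\chi^{-1}$.
\end{quote}
(i) We have $\Gal(V/V^G)=G$, and $V^{\Gal(V/W)}=\overline W$ for every
subalgebra $W\supseteq V^G$.\\
(ii) The map $H\mapsto V^H$ is a bijection from the observable subgroup
schemes of $G$ onto the saturated subalgebras containing $V^G$.\\
(iii) If $G$ fixes a linear form $\varepsilon$ on $V$ with
$\varepsilon(\1)=1$, this map restricts to a bijection from the linearly
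reductive closed subgroup schemes onto the simple subalgebras containing $V^G$.\\
(iv) If $G$ is a finite group, $W\supseteq V^G$ is any subalgebra and
$H=\Gal(V/W)$, then $(\sum_{h\in H}h)V\subseteq W\subseteq V^H$. So $W=V^H$
if $|H|\neq0$ in $k$.

Condition {\rm (S)} holds automatically if $G$ is finite, reductive or
linearly reductive, or has no nontrivial character.
\end{thm}

The form $\varepsilon$ exists whenever $G$ is linearly reductive. Parts (ii)
and (iv) contain the Galois correspondences of \cite{HMT} and \cite{DRY}. For
a complex reductive group acting on a VOA, (iii) is the correspondence of
\cite{CGG}. Even for such groups (ii) goes further, since it reaches
non-reductive subgroups and non-simple subalgebras. Without self-duality or
(S), the answer to the problem is negative.

\begin{thm}
There are a simple VOA $V$ of CFT type over $\C$ and a simple sub VOA
$W\supseteq V^{\Aut(V)}$ such that $W\neq V^H$ for every $H\leq\Aut(V)$.
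\end{thm}

We do not decompose $V$ as a $V^G$-module. Our tool is instead the following
pair of facts, known over $\C$ (see \cite{L} and \cite[Sections 3 and 5]{DRY}).
For $\tau=v^1\ot\cdots\ot v^n$ put $Y(\tau)=Y(v^1,z_1)\cdots Y(v^n,z_n)$, and
extend this linearly to $V^{\ot n}$.

\begin{thm}
(i) Every linear map from a finite-dimensional subspace of $V$ to $V$ is the
restriction of a finite sum of operators $u_mD^{(i)}$.\\
(ii) The map $\tau\mapsto Y(\tau)\1$ is injective on $V^{\ot n}$.
\end{thm}

We recall why these hold over $k$. By Jacobson's density theorem, a map as in
(i) is the restriction of a polynomial in the operators $u_m$ and $D^{(i)}$.
The $D^{(i)}$ can be moved to the right and combined. On a finite-dimensional
subspace, a product of modes is a sum of single modes by weak associativity;
the formula for this in \cite[Lemma 2.5]{DRY} has integer coefficients. This
gives (i).

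For (ii), suppose that $\sum_jY(v^j,z)w^j=0$ with linearly independent $w^j$.
By locality, $\sum_jY(v^j,z)Y(u,x)w^j\in V((z))((x))$ is killed by a power of
$x-z$, and so it is zero. Also
$\sum_jY(v^j,z)e^{xD}w^j=e^{xD}\sum_jY(v^j,z-x)w^j=0$. Hence the relation
persists when one operator $u_mD^{(i)}$ is applied to all the $w^j$. By (i) we
may send one $w^j$ to $\1$ and the others to $0$, so every $v^j$ is zero. Thus
$v\ot w\mapsto Y(v,z)w$ is injective, and (ii) follows by induction on $n$.

Taking the coefficient of a fixed monomial in $Y(\tau)\1$ defines a
{\it coefficient map} $V^{\ot n}\to V$. These maps commute with
automorphisms. By (ii) they have no common kernel, and this remains true after
tensoring with any $\Lambda$.

As in \cite{HMT}, we first translate the problem into one without vertex
operators. The {\it support} of a tensor $t\in M\ot N$ is the smallest subspace
$X\subseteq M$ with $t\in X\ot N$.

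\bigskip
\noindent
{\bf Hypotheses (A)} \
Let $E$ be a vector space over $k$, and let $T_n\subseteq E^{\ot n}$
$(n\geq0)$ be subspaces with $T_0=k$. Assume that\\
(A1) each $T_n$ is stable under permutations of the tensor factors;\\
(A2) $T_m\ot T_n\subseteq T_{m+n}$;\\
(A3) $E$ is spanned by the supports of the elements of
$T_n\subseteq E\ot E^{\ot(n-1)}$, $n\geq1$.
\bigskip

Given a subalgebra $W$ of $V$, take $E=V$ and
$$T_n=\{\tau\in V^{\ot n}:\mbox{ all coefficients of }Y(\tau)\1
\mbox{ lie in }W\}.$$
Since $W$ is stable under the $D^{(i)}$, we have $T_1=W$. By locality, after
multiplication by a suitable nonzero polynomial, permuting the factors of $\tau$
only permutes the variables in $Y(\tau)\1$. Multiplication by a nonzero
polynomial is injective on $(V/W)((z_1))\cdots((z_n))$, so (A1) holds. The
identity
$$Y(v^1,z_1)\cdots Y(v^n,z_n)Y(v,x)\1
=e^{xD}Y(v^1,z_1-x)\cdots Y(v^n,z_n-x)v$$
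shows that, for $\sigma_j\in V^{\ot n}$ and $v^j\in V$,
\begin{equation}\label{last}
\sum_j\sigma_j\ot v^j\in T_{n+1}\iff
\sum_jY(\sigma_j)v^j\mbox{ has all coefficients in }W.
\end{equation}
Let $\sigma\in T_m$ and $w\in W$. Clearly $w\ot\sigma\in T_{m+1}$, so by (A1)
and (\ref{last}) the coefficients of $Y(\sigma)w$ lie in $W$. Letting $w$ run
over the coefficients of $Y(\tau)\1$ for $\tau\in T_n$, we obtain (A2).
We say that $V$ is {\it normal} over $W$ if (A3) also holds. If $V$ is normal
over $W$, it is normal over every larger subalgebra.

We record some consequences which do not need normality. Put
$\mu_m(u\ot v)=u_mv$. By (\ref{last}) and (A1),
\begin{equation}\label{contract}
\mbox{applying $\mu_m$ to any two factors maps $T_{n+1}$ into $T_n$}
\qquad(n\geq1).
\end{equation}
Tensoring with $w\in W$ or with $\1$ and then applying (\ref{contract}), we get
\begin{equation}\label{stable}
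\mbox{$T_2$ is stable under $w_m$ $(w\in W)$ and $D^{(i)}$, acting on either
factor.}
\end{equation}
By (\ref{last}), $v\in\overline W$ if and only if the space
$I_v=\{w\in W:v\ot w\in T_2\}$ is nonzero. By (\ref{stable}), $I_v$ is an ideal
of $W$, and $\1\in I_v$ only if $v\in W$. Hence {\it simple subalgebras are
saturated}. If $0\neq w\in V^H$ and $Y(v,z)w\in V^H((z))$, then
$Y(hv-v,z)w=0$ for every point $h$ of $H$, so $hv=v$ by Theorem 4. Hence
{\it fixed-point subalgebras are saturated}.

\medskip
We now study Hypotheses (A) on their own. A {\it tensor space} is a finite
direct sum $M=\bigoplus_iE^{\ot n_i}$ with $n_i\geq0$, and we put
$T(M)=\bigoplus_iT_{n_i}$. A linear map of tensor spaces is {\it elementary} if
each component $E^{\ot n}\to E^{\ot m}$ is zero for $m\neq n$ and is a linear
combination of permutations for $m=n$. Elementary maps $M\to M'$ send $T(M)$
into $T(M')$, and $T(M)\ot T(N)\subseteq T(M\ot N)$.

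A subspace $X\subseteq M$ is {\it admissible} if it is the support of an element
of $T(M\ot N)$ for some tensor space $N$. It is then finite-dimensional. We
regard $x_1\wedge\cdots\wedge x_d$ as the tensor
$\sum_\pi{\rm sgn}(\pi)x_{\pi1}\ot\cdots\ot x_{\pi d}$, and write
$\Delta_X\in M^{\ot d}$ for the wedge product of a basis of $X$. The following
lemma uses only (A1) and (A2).

\bigskip
\noindent
{\bf Lemma} \ {\it
(a) Direct sums, sums and tensor products of admissible subspaces are admissible,
and so are their images under elementary maps.\\
(b) A subspace $X\subseteq M$ of dimension $d$ is admissible if and only if
$\Delta_X\ot s\in T(M^{\ot d}\ot N)$ for some nonzero vector $s$ in some tensor
space $N$.\\
(c) The intersection of two admissible subspaces of $M$ is admissible.}
\medskip

{\it Proof.}
(a) Let $t\in T(M\ot N)$ and $t'\in T(M'\ot N')$ have supports $X$ and $X'$.
Then $t+t'\in(M\oplus M')\ot(N\oplus N')$ has support $X\oplus X'$. The tensor
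$t\ot t'$, with its middle factors exchanged, has support $X\ot X'$, and
$(f\ot1)t$ has support $f(X)$. Sums are images of direct sums.

(b) We may assume $d>0$. If $X$ is the support of $t$, write
$t=\sum_{i=1}^dx_i\ot y_i$ with $\{x_i\}$ a basis of $X$ and the $y_i$ linearly
independent. Antisymmetrizing the $M$-factors of $t^{\ot d}$ gives
$\Delta_X\ot(y_1\wedge\cdots\wedge y_d)$. Conversely, the support of
$\Delta_X\ot s$ in the first factor $M$ is $X$.

(c) Let $x_1,\ldots,x_b$ be a basis of $X'$ whose first $c$ vectors span
$X\cap X'$. Laplace expansion gives $\Delta_{X'}=\sum_{|J|=c}\pm x_J\ot x_{J'}$,
where $J'$ is the complement of $J$ and $x_J$ denotes the wedge product over $J$.
The signed sum over shuffles is an elementary map taking $x_{J'}\ot\Delta_X$ to
$x_{J'}\wedge\Delta_X$. This is nonzero exactly when $J=\{1,\ldots,c\}$. So an
elementary map takes $\Delta_{X'}\ot\Delta_X$ to
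$\Delta_{X\cap X'}\ot\Delta_{X+X'}$, for suitable bases. Now apply (b).
\hfill$\Box$
\bigskip

The next theorem is a form of Tannaka reconstruction \cite{DeM}, and the use of
top exterior powers goes back to Chevalley. For finite-dimensional $E$ in
characteristic zero, Schrijver \cite{S} and Derksen and Makam \cite{DMa}
characterized the tensor invariants of unitary subgroups and of reductive groups
among the contraction-closed subalgebras of the mixed tensor algebra. Here we have
no contractions, and the group may be non-reductive.

\begin{thm}
Assume Hypotheses (A). For a commutative $k$-algebra $\Lambda$, let
$\Gamma(\Lambda)$ be the set of $\Lambda$-linear maps of $E\ot\Lambda$ to itself
whose tensor powers fix every $T_n$ pointwise.\\
(i) $\Gamma$ is an affine group scheme acting rationally on $E$, and every regular
function on $\Gamma$ is a matrix coefficient of a tensor space.\\
(ii) A finite-dimensional subspace of a tensor space is $\Gamma$-stable if and only
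if it is admissible.\\
(iii) A tensor $\tau\in E^{\ot n}$ is fixed by $\Gamma$ if and only if
$\tau\ot s\in T_{n+m}$ for some $m$ and some nonzero $s\in T_m$.\\
(iv) Every finite-dimensional $\Gamma$-module embeds in a tensor space.
\end{thm}

{\it Proof.}
By (A3) and the lemma, every finite subset of a tensor space lies in an admissible
subspace.

Let $g\in\Gamma(\Lambda)$, and let $X$ be the support of
$t=\sum_{i=1}^dx_i\ot y_i\in T(M\ot N)$, written as in the proof of (b). Apply
linear forms dual to the $y_j$ to the equation $t=\sum gx_i\ot gy_i$. This gives
$x_j=\sum_ia_{ji}\,gx_i$ with $a_{ji}\in\Lambda$. Applying forms dual to the $x_j$
shows that the square matrix $(a_{ji})$ has a right inverse, so it is invertible.
Hence $g$ maps $X\ot\Lambda$ bijectively onto itself. It follows that $g$ is
invertible and that $\Gamma(\Lambda)$ is a group preserving all admissible
subspaces.

Next we construct the coordinate ring. Let
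$F=\bigoplus_n(E^*)^{\ot n}\ot E^{\ot n}$ be the tensor algebra of $E^*\ot E$. For
$M=\bigoplus_iE^{\ot n_i}$ put $M^\vee=\bigoplus_i(E^*)^{\ot n_i}$. Every linear form
on a finite-dimensional subspace of $M$ extends to an element of $M^\vee$. For
$\varphi=(\varphi_i)\in M^\vee$ and $x=(x_i)\in M$, put
$[\varphi|x]=\sum_i\varphi_i\ot x_i\in F$. Every element of $F$ has this form, and
$$[\varphi|x]+[\psi|y]=[(\varphi,\psi)|(x,y)],\qquad
[\varphi|x][\psi|y]=[\varphi\ot\psi|x\ot y].$$
Call the pair $(\varphi,x)$ {\it null} if $x$ lies in an admissible subspace on which
$\varphi$ vanishes, and let $I=\{[\varphi|x]:(\varphi,x)\mbox{ is null}\}$. By part
(a) of the lemma, $I$ is a two-sided ideal. It contains all commutators, because the
pair $((\varphi\ot\psi,-\psi\ot\varphi),(x\ot y,y\ot x))$ is null: take the graph of
the flip on $X\ot X'$, where $X\ni x$ and $X'\ni y$ are admissible. So $\cO=F/I$ is
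commutative. We claim that
\begin{equation}\label{null}
[\psi|y]\in I\ \Longrightarrow\ (\psi,y)\mbox{ is null}.
\end{equation}

Suppose first that $[\psi|y]=0$. Write the tensor space as
$\bigoplus_nE^{\ot n}\ot k^{r_n}$, and write $y=\sum_{n,j}y_{nj}\ot a_{nj}$ with
$a_{nj}\in k^{r_n}$ and with the $y_{nj}\in E^{\ot n}$ linearly independent for each
$n$. Then $[\psi|y]=0$ says that $\psi$ vanishes on each $E^{\ot n}\ot a_{nj}$. Choose
an admissible $E_0\subseteq E$ with $y_{nj}\in E_0^{\ot n}$ for all $n,j$. The subspace
$\sum_{n,j}E_0^{\ot n}\ot a_{nj}$ is admissible, contains $y$ and is killed by $\psi$.

In general $[\psi|y]=[\varphi|x]$, where $x$ lies in an admissible subspace $X$ killed
by $\varphi$. By the case just treated, $(y,x)$ lies in an admissible subspace $Z$
killed by $(\psi,-\varphi)$. Choose an admissible $X'$ containing $y$. By the lemma,
the first projection of $Z\cap(X'\oplus X)$ is admissible. It contains $y$ and is
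killed by $\psi$. This proves (\ref{null}).

For $x\in E$, take a basis $\{e_i\}$ of an admissible subspace containing $x$ and dual
forms $e^i\in E^*$, and put $\gamma x=\sum_ie_i\ot[e^i|x]\in E\ot\cO$. For each
$\varphi\in E^*$, the form $\varphi-\sum_i\varphi(e_i)e^i$ kills that subspace. Hence
\begin{equation}\label{univ}
\varphi(\gamma x)=[\varphi|x]\quad\mbox{in }\cO.
\end{equation}
So $\gamma$ is independent of the choices and linear, and by multiplicativity
(\ref{univ}) holds on all tensor spaces. If $t\in T(M)$, the line spanned by
$(t,1)\in M\oplus k$ is admissible. Therefore $[\varphi|t]=\varphi(t)$ in $\cO$ for all
$\varphi$, that is, $\gamma t=t$. Thus $\gamma\in\Gamma(\cO)$.

Any $g\in\Gamma(\Lambda)$ defines an algebra map $F\to\Lambda$,
$[\varphi|x]\mapsto\varphi(gx)$. It kills $I$ because $g$ preserves admissible
subspaces, and it induces the unique algebra map $\cO\to\Lambda$ which carries $\gamma$
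to $g$. So $\Gamma={\rm Spec}\,\cO$, and (i) is proved.

For (ii), let $X\subseteq M$ be finite-dimensional and $\Gamma$-stable, and let
$x\in X$. By part (c) of the lemma there is a smallest admissible subspace $X_x$
containing $x$. If $\varphi\in M^\vee$ kills $X$, then $[\varphi|x]\in I$ by
(\ref{univ}), so $\varphi$ kills $X_x$ by (\ref{null}). Hence $X_x\subseteq X$, and $X$
is a finite sum of admissible subspaces. The converse was shown above.

For (iii), let $\tau$ be fixed. The line spanned by $(\tau,1)\in E^{\ot n}\oplus k$ is
admissible by (ii). So there is a nonzero $s$ in some $N$ with
$\tau\ot s\in T(E^{\ot n}\ot N)$ and $s\in T(N)$, and we replace $s$ by a nonzero
component. Conversely, if $s\neq0$ and $\tau\ot s$ are fixed, then so is $\tau$.

For (iv), a finite-dimensional $\Gamma$-module $U$ embeds in $\cO^{\oplus r}$, with
$\Gamma$ acting by right translation. The maps $x\mapsto[\varphi|x]$ from tensor spaces
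to $\cO$ are equivariant and their images cover $\cO$. Hence $U\cong X/X'$ for
finite-dimensional submodules $X'\subseteq X$ of a tensor space. By (ii) and part (b)
of the lemma, there is a nonzero fixed tensor $\Delta_{X'}\ot s$. The map
$x\mapsto(x\wedge\Delta_{X'})\ot s$ from $X$ to a tensor space is equivariant and has
kernel $X'$.
\hfill$\Box$
\bigskip

We return to vertex algebras. Theorem 5 produces a Galois group from the subalgebra
alone.

\begin{thm}
Suppose that $V$ is normal over a subalgebra $W$. Then $\Gal(V/W)$ is an affine group
scheme acting rationally on $V$, its fixed-point subalgebra is $\overline W$, and each
of its finite-dimensional modules embeds in $V^{\oplus r}$ for some $r$.
\end{thm}

{\it Proof.}
Let $\Gamma$ be the group scheme of Theorem 5. An automorphism of $V\ot\Lambda$ which
fixes $W$ fixes the image of $T_n$ under every coefficient map, so it fixes $T_n$.
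Conversely, $\Gamma$ fixes $T_1=W$. Let $X\subseteq V$ be admissible, and let
$t\in T(V^{\ot2}\ot N)$ have support $X\ot X$. By (\ref{contract}), the pair
$(t,(\mu_m\ot1)t)$ lies in $T((V^{\ot2}\oplus V)\ot N)$. Its support is the graph of
$\mu_m$ on $X\ot X$, so $\Gamma$ preserves this graph. Hence $\Gamma$ commutes with
every $\mu_m$, and $\Gamma=\Gal(V/W)$.

If $v\in\overline W$, then $v\ot w\in T_2$ for some nonzero $w\in T_1$, so
$v\in V^\Gamma$. If $v\in V^\Gamma$, then $v\ot s\in T_{m+1}$ for some nonzero
$s\in T_m$. Any nonzero coefficient $w$ of $Y(s)\1$ lies in $W$ and satisfies
$Y(v,z)w\in W((z))$, so $v\in\overline W$. The last assertion follows from Theorem
5(iv), since finitely many coefficient maps are jointly injective on any
finite-dimensional subspace.
\hfill$\Box$
\bigskip

{\it Proof of Theorem 2.}
We begin with the last assertion. Note that a character afforded by a line in
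$V^{\ot n}$ is also afforded by a line in $V$, via a coefficient map. In each of the
listed cases, $G$ has a linearly reductive normal subgroup scheme $G_0$ such that every
character of $G$ trivial on $G_0$ has finite order. Indeed, we take $G_0$ to be the
radical if $G$ is reductive, $G$ itself if $G$ is linearly reductive, and trivial in
the other two cases.

Let $0\neq v\in V$ afford $\chi$. By Theorem 4(i), $\1$ is a sum of vectors
$u_mD^{(i)}v$. Projecting to $G_0$-invariants, we see that the $\chi^{-1}$-isotypic
component of $V$ for $G_0$ is nonzero. It is $G$-stable, so it contains a $G$-submodule
$X$ of finite dimension $d>0$. If $\Delta_X$ affords $\psi$, then $\psi\chi^d$ is trivial
on $G_0$, so $(\psi\chi^d)^l=1$ for some $l>0$. Then
$\Delta_X^{\ot l}\ot v^{\ot(dl-1)}$ affords $\chi^{-1}$. This proves (S) in these cases.

(i) For the subalgebra $V^G$ we have $T_n=(V^{\ot n})^G$ by Theorem 4(ii). Let $X$ be a
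finite-dimensional $G$-submodule of a tensor space, and let $\Delta_X$ afford $\chi$. By
(S), some nonzero $s\in V$ affords $\chi^{-1}$. Then $\Delta_X\ot s$ is $G$-invariant, so
$X$ is admissible by the lemma. In particular $V$ is normal over $V^G$.

Since the action is faithful, $G$ is a closed subgroup scheme of $\Gamma=\Gal(V/V^G)$.
If a function $[\varphi|x]$ on $\Gamma$ vanishes on $G$, then $\varphi$ kills the
$G$-submodule generated by $x$. That submodule is admissible, so the function is zero.
Hence $G=\Gamma$. Finally, $V$ is normal over every $W\supseteq V^G$, and Theorem 6 gives
the rest of (i).

(ii) If $W\supseteq V^G$ is saturated, then $W=V^H$ for $H=\Gal(V/W)$. This is the
pointwise stabilizer of $W$ in $G$, so it is observable. Conversely, let $H$ be
observable. We know that $V^H$ is saturated. Every finite-dimensional $G$-module embeds
in some $V^{\oplus r}$ by Theorem 6, so $H$ is the pointwise stabilizer of a subset of
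$V$. Hence $H=\Gal(V/V^H)$.

(iii) Let $H$ be linearly reductive. It satisfies (S), so $H=\Gal(V/V^H)$ by (i), and $H$
is observable. Given $0\neq v\in V^H$, write $\1=\sum_j(u^j)_{m_j}D^{(i_j)}v$. Applying
the $H$-equivariant projection $V\to V^H$, we may take every $u^j$ in $V^H$. So $V^H$ is
simple.

Conversely, let $W\supseteq V^G$ be simple. It is saturated, so $W=V^H$ with
$H=\Gal(V/W)$. Let $\xi$ be a nonzero fixed vector in a finite-dimensional $H$-module $U$.
The space $\{f(\xi):f\in{\rm Hom}_H(U,V)\}$ is an ideal of $W$, and it is nonzero by
Theorem 6. Hence $f(\xi)=\1$ for some $f$, and $\varepsilon f$ is an invariant linear form
on $U$ with value $1$ at $\xi$. Dually, every surjection from a finite-dimensional
$H$-module onto the trivial module splits. Thus $H$ is linearly reductive.

(iv) Put $t_H=\sum_{h\in H}h$. The regular $G$-module embeds in some $V^{\oplus r}$, so
there are $x^1,\ldots,x^r\in V$ such that the vectors $(gx^1,\ldots,gx^r)$, $g\in G$, are
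linearly independent. Let $v\in V$. By Theorem 4(i) there are sums $a_j$ of operators
$u_mD^{(i)}$ such that $\sum_ja_jgx^j$ is $v$ for $g=1$ and $0$ otherwise. Then
$b_j=\sum_gga_jg^{-1}$ is a sum of operators $u_mD^{(i)}$ with $u\in V^G$, and
$\sum_jb_jx^j=v$. Therefore
\begin{equation}\label{gen}
t_Hv=\sum_jb_jy^j,\qquad\mbox{where }y^j=t_Hx^j\in V^H=\overline W.
\end{equation}
Two nonzero ideals of $W$ have nonzero intersection: if $w$ and $w'$ are nonzero elements
of them, every $w_mw'$ lies in both by skew-symmetry, and some $w_mw'$ is nonzero. So we
can choose $0\neq w\in\bigcap_jI_{y^j}$. By (\ref{gen}) and (\ref{stable}),
$t_Hu\ot D^{(i)}w\in T_2$ for all $u\in V$, and so $(t_Hu)_mD^{(i)}w\in W$. By Theorem 4(i),
any $v\in V$ has the form $\sum_j(u^j)_{m_j}D^{(i_j)}w$. Since $H$ fixes $w$, we get
$t_Hv=\sum_j(t_Hu^j)_{m_j}D^{(i_j)}w\in W$.
\hfill$\Box$
\bigskip

{\it Proof of Theorem 1.}
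Let $P$ be the subalgebra generated by the Casimir vectors. By (\ref{last}), the tensor
$\kappa_n=\sum_iu^i\ot\tilde u^i$ belongs to the space $T_2$ attached to $P$. Its support
is $V_n$, so $V$ is normal over $P$. Put $\Gamma=\Gal(V/P)$. This is a closed subgroup
scheme of $\prod_nGL(V_n)$. Its closed subgroup schemes are reduced, and their coordinate
rings have at most countable dimension, so we may identify them with their groups of
complex points.

We show that $\Gamma=G$. The group $G$ preserves the invariant form, so it fixes $P$.
Conversely, $g\in\Gamma$ fixes each $\kappa_n$, so it preserves the grading and the form.
Hence $g$ commutes with $L(0)$, with $L(-1)=D$, and with the adjoint $L(1)$ of $D$. The
vector $x=g\omega-\omega\in V_2$ therefore satisfies $x_1=0$ and $L(1)x=0$. Since
$L(2)x\in\C\1$, skew-symmetry gives
$$0=x_1\omega=L(0)x-DL(1)x+D^{(2)}L(2)x=2x.$$
So $g$ fixes the conformal vector, and $g\in G$.

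By Theorem 6, $V^G=\overline P$ and every character of $G$ is afforded by a line in $V$.
Thus (S) holds, and we may take for $\varepsilon$ the projection onto $V_0=\C\1$. Parts
(ii) and (iii) now follow from Theorem 2. Every $V^H$ is saturated and contains $P$, and a
saturated subalgebra containing $P$ contains $\overline P=V^G$. This gives (i).
\hfill$\Box$
\bigskip

{\it Proof of the Corollary.}
A simple unitary VOA is self-dual of CFT type, and it has an antilinear automorphism
$\theta$ of order two such that $(\theta u,v)$ is a positive definite Hermitian form
\cite{CKLW}. The map $\theta\ot\theta$ fixes each $\kappa_n$, so $\theta P=P$. The
subalgebra $P$ is graded. By adjointness,
$(L(1)\ot1)\kappa_n=(1\ot D)\kappa_{n-1}$ and $(1\ot L(1))\kappa_n=(D\ot1)\kappa_{n-1}$,
where $\kappa_{-1}=0$. These tensors lie in $T_2$ by (\ref{stable}). The formula
$$[L(1),u_m]=(Du)_{m+2}+2(L(0)u)_{m+1}+(L(1)u)_m$$
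now shows that $L(1)$ maps the Casimir vectors into $P$, and then, by induction on
products, that $L(1)P\subseteq P$.

Let $0\neq v\in P$, let $v'\in V_n$ be its nonzero component of highest weight, and put
$u=\theta v'\in P$. By invariance of the form,
$$\sum_{j\geq0}\frac{(-1)^n}{j!}(L(1)^ju)_{2n-j-1}v=(u,v')\1\neq0.$$
So $P$ is simple, and hence saturated. Therefore $P=\overline P=V^{\Aut(V)}$, and
$\Aut(V)$ is reductive by Theorem 1(iii).
\hfill$\Box$
\bigskip

{\it Proof of Theorem 3.}
Let $p\geq2$, and let $V$ be the lattice vertex algebra of $\Z\alpha$, where
$\langle\alpha,\alpha\rangle=2p$, with the conformal vector
$$\omega=\frac1{4p}\alpha(-1)^2\1+\frac{p-1}{2p}\alpha(-2)\1.$$
The vector $e^{n\alpha}$ has weight $pn^2-(p-1)n$. So $V$ is a simple VOA of CFT type, and
$V_1$ has the basis $h=\alpha(-1)\1$, $e^\alpha$. The derivations $\alpha(0)$ and
$Q=(e^\alpha)_0$ kill $\omega$, so they exponentiate to automorphisms.

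Let $W\subseteq V$ be the triplet algebra. We use the following facts from Adamovi\'c and
Milas \cite[Theorem 1.1, Proposition 1.3 and Theorem 3.7]{AM}. The algebra $W$ is a simple
sub VOA, stable under $\alpha(0)$ and $Q$. It contains $e^{-\alpha}$, we have
$Qe^{-\alpha}\neq0$, and $e^{n\alpha}\notin W$ for $n\geq1$. The kernel $K$ of $\alpha(0)$
on $V/W$ is a direct sum of pairwise non-isomorphic simple Virasoro modules $K_n$,
$n\geq1$, and $Q^nK_n$ contains the class of $e^{n\alpha}$.

Since $Q$ commutes with the Virasoro algebra and is nonzero on each $K_n$, it is injective
on $K$. A vector of $V^{\Aut(V)}$ is killed by $\alpha(0)$ and by $Q$, so it lies in $W$.

Now let $g\in\Aut(V)$ fix $W$ pointwise, and write $gh=ah+be^\alpha$. Applying $g$ to
$h_0e^{-\alpha}=-2p\,e^{-\alpha}$ gives
$-2pa\,e^{-\alpha}+b\,Qe^{-\alpha}=-2p\,e^{-\alpha}$. So $a=1$ and $b=0$. Hence $g$
commutes with $\alpha(0)$, and $ge^\alpha=ce^\alpha$ for some scalar $c$. From
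$(e^\alpha)_{2p-1}e^{-\alpha}=\pm\1$ we get $c=1$. Since $e^\alpha$ and $e^{-\alpha}$
generate $V$, it follows that $g=1$. As $W\neq V$, the algebra $W$ is not the fixed-point
subalgebra of any group of automorphisms.
\hfill$\Box$

\begin{thebibliography}{CKLW}

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, On the triplet vertex algebra
${\cal W}(p)$, Adv. Math. 217 (2008), 2664--2699; arXiv:0707.1857.

\bibitem[BHM]{BHM} A. Bia{\l}ynicki-Birula, G. Hochschild and G. D. Mostow, Extensions of
representations of algebraic linear groups, Amer. J. Math. 85 (1963), 131--144.

\bibitem[B]{B} R. E. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster,
Proc. Natl. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem[CC]{CC} S. Carpi and G. Codogni, Vertex operator algebras, partition functions and
Teichm\"uller modular forms, arXiv:2605.26972.

\bibitem[CGG]{CGG} S. Carpi, T. Gaudio and L. Giorgetti, Algebra objects in direct limit
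completions of compact Lie group duals and the classification of $c=1$ vertex operator
algebras, arXiv:2609.00347.

\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator
algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018), no. 1213.

\bibitem[DeM]{DeM} P. Deligne and J. S. Milne, Tannakian categories, in Lecture Notes in
Math. 900, Springer, 1982, 101--228.

\bibitem[DMa]{DMa} H. Derksen and V. Makam, Invariant theory and wheeled PROPs,
arXiv:1909.00443.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex
operator algebras, Internat. Math. Res. Notices 1996, 913--921.

\bibitem[DM1]{DM1} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997),
305--321.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Quantum Galois theory for compact Lie groups,
J. Algebra 214 (1999), 92--102.

\bibitem[DRY]{DRY} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and
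Galois correspondence, arXiv:2302.09474.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the
Monster, Academic Press, 1988.

\bibitem[HMT]{HMT} A. Hanaki, M. Miyamoto and D. Tambara, Quantum Galois theory for finite
groups, Duke Math. J. 97 (1999), 541--544.

\bibitem[K]{K} V. K. Kharchenko, Automorphisms and Derivations of Associative Rings,
Kluwer, 1991.

\bibitem[L]{L} H. Li, Simple vertex operator algebras are nondegenerate, J. Algebra 267
(2003), 199--211.

\bibitem[S]{S} A. Schrijver, Tensor subalgebras and first fundamental theorems in invariant
theory, J. Algebra 319 (2008), 1305--1319.

\bibitem[W]{W} W. C. Waterhouse, Introduction to Affine Group Schemes, Springer, 1979.

\end{thebibliography}
\end{document}
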